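\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\field}{\Bbbk}
\newcommand{\pf}{\mathfrak{p}_F}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\stdPairs}{stdPairs}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\irr}{irr}

\begin{document}

\title[Sharp bounds for standard pairs]{Sharp bounds for standard pairs
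of monomial ideals in semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matusevich and Yu proved that a monomial ideal in a positively graded affine
semigroup ring has finitely many standard pairs. We determine how many there
can be. For rings of dimension $d$ and normalized volume at most $V$, and
ideals generated in degree at most $D$, the maximum is
$V^{d-1}D^d+V^dD$, up to factors depending only on $d$. For normal rings of
dimension at least two it is $V^{d-1}D^d$. The grading need not be positive.
In the positively graded case we also estimate the number of irreducible
components, and give algorithms with polynomial running time bounds for
standard pairs and irreducible decompositions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An affine semigroup ring $\field[\NN A]$ has a basis of monomials indexed by
the points of $\NN A$, and a monomial ideal $I$ splits this basis in two. The
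monomials in $I$ are described by a generating set. The others are described
by \emph{standard pairs}, the maximal translates of faces of $\NN A$ that
avoid $I$. The purpose of this article is to determine how long the second
description can be.

Standard pairs were introduced for polynomial rings by Sturmfels, Trung and
Vogel~\cite{STV}, who bounded their number in terms of the degrees of the
generators. Matusevich and Yu~\cite{MY} carried the notion over to positively
graded semigroup rings. They showed that there are finitely many standard
pairs~\cite[Theorem~3.16]{MY}, that these determine multiplicities and
irreducible decompositions, and that all of this can be
computed~\cite[Theorems~4.5 and~4.11]{MY}. Irreducible decompositions over
normal rings had been computed earlier in~\cite{HM}. The theory has since been
implemented~\cite{Yu} and extended to modules~\cite{MY2}.

The finiteness proof in~\cite{MY} rests on Noetherianity and gives no
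estimate. One can bound multiplicities in the standard graded case by lifting
$I$ to a polynomial ring, but the general bounds available there are doubly
exponential in the number of elements of $A$; see~\cite{Liang}. We know of no
earlier bound for the number of standard pairs over a general semigroup ring.

Our main result (Theorem~\ref{thm:main}) replaces finiteness by a bound of
optimal order. If $A$ has dimension $d$ and normalized volume $V$, and $I$ is
generated in degree at most $D$, then
\[
  |\stdPairs(I)| \;\le\; c_d\,\bigl(V^{d-1}D^d+V^dD\bigr),
\]
where $c_d$ depends only on $d$. Neither the number of generators of the ring
nor that of the ideal appears, and the ring need not be normal or positively
graded. For normal rings with $d\ge2$ the second term can be deleted. Both
bounds are attained, up to the constant, for all values of $V$ and $D$. The
same holds for the arithmetic degree (Corollary~\ref{coro:adeg}). In
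particular, the order $VD^d$ suggested by B\'ezout's theorem is too small, even
for normal rings once $d\ge3$.

We next consider irreducible decompositions in a fixed positively graded ring
of dimension $d\ge3$. In a polynomial ring, a monomial ideal with $m$
generators has $O(m^{\lfloor d/2\rfloor})$ irreducible components, whatever
the degrees~\cite{BPS}. No bound in terms of $m$ alone holds when the cone
over $A$ is not simplicial. We find the exact order of growth in $D$ for every
ring and every fixed $m\ge d$. We also prove the bound
$O(m^{1/(d-1)}D^{d-2})$, which is sharp in both parameters whenever two facets
meet only at the origin (Theorem~\ref{thm:components}). The exponent $d-2$ is
familiar from socles of Frobenius powers of a fixed ideal; see~\cite{Li}.

Finally, the algorithms of~\cite{MY} come without running time bounds,
although their authors expected computations in a fixed ring to be tractable.
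We show that in fixed dimension, standard pairs and irreducible decompositions
can be found in time polynomial in $V$, $D$ and the input size
(Theorem~\ref{thm:fixedDimension}). In a fixed ring they can be counted in
time polynomial in $m$ and $\log D$, and listed with polynomial delay
(Theorem~\ref{thm:fixedRing}).

We control the holes of $\NN A$ by the proximity argument of Eisenbrand and
Weismantel~\cite{EW} from integer programming. This confines the standard
pairs to a region with $O(V^{d+1}D^d)$ lattice points. Most of the work goes
into removing the excess powers of $V$. The key point is that an isolated
standard monomial of high degree must lie close to the \emph{boundary} of a
facet of large lattice width, and there are few such facets.

\subsection*{Outline}
Section~\ref{sec:preliminaries} collects notation, lattice point estimates and
two running examples. In Section~\ref{sec:counting} we prove the main theorem
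and then treat multiplicities and irreducible components.
Section~\ref{sec:algorithms} contains the algorithms.

\section{Preliminaries}
\label{sec:preliminaries}

Let $\field$ be a field and let $A=\{a_1,\dots,a_n\}\subset\ZZ^d\minus\{0\}$
satisfy $\ZZ A=\ZZ^d$. We also regard $A$ as a matrix, and write $Q=\NN A$ and
$C=\RR_{\ge0}A$. The ring $\field[Q]$ has basis $\{t^x\mid x\in Q\}$. It is
normal exactly when $Q$ is \emph{saturated}, that is, $Q=C\cap\ZZ^d$.

A \emph{face} of $A$ is the intersection of $A$ with a face of $C$. We call
$A$ \emph{pointed} if $C$ contains no line, or equivalently if $\varnothing$
is a face. This is the positively graded case, and we assume it only when we
say so. For a facet $H$, let $\varphi_H$ be the linear form that vanishes on
$H$, is nonnegative on $A$, and maps $\ZZ^d$ onto $\ZZ$. For a face $F$, put
$s_F=\sum_{a\in F}a$. Then $Q\cap\RR F=\NN F$, and $\varphi_H(s_F)\ge1$ unless
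$F\subseteq H$.

\begin{notation}
\label{notation:size}
Let $P=\conv(A\cup\{0\})$. The \emph{normalized volume} of $A$ is
$V=d!\vol(P)$. We measure lengths in the norm $\|\cdot\|$ with unit ball
$U=P-P$, so that $\|a\|\le1$ for $a\in A$. The \emph{width} of a facet $H$ is
$w_H=\max_{a\in A}\varphi_H(a)$. Note that $|\varphi_H(z)|\le w_H\|z\|$.

Throughout, $I=\langle t^b\mid b\in B\rangle$ is a nonzero proper monomial
ideal \emph{generated in degree at most $D$}. This means that each $b\in B$ is
a sum of at most $D$ elements of $A$, repetitions allowed. Thus $\|b\|\le D$.
We write $E=B+Q$ for the set of exponents of the monomials in $I$.

The notation $X\ll Y$ means $X\le cY$ with $c$ depending only on $d$. In
$X\ll_AY$ the constant may depend on $A$.
\end{notation}

\begin{definition}[\cite{MY}]
Let $x\in Q$ and let $F$ be a face. The pair $(x,F)$ \emph{belongs} to $F$,
and we call $x$ its \emph{root}. It is \emph{proper} if $x+\NN F$ is disjoint
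from $E$, and \emph{standard} if the set $x+\NN F$ is maximal under inclusion
among those of proper pairs. Pairs $(x,F)$ and $(x',F)$ \emph{overlap} if
$x-x'\in\ZZ F$.
\end{definition}

We identify pairs that define the same set $x+\NN F$; this has no effect when
$A$ is pointed. The set of standard pairs is denoted $\stdPairs(I)$. Since
$I\neq0$, no proper pair belongs to the face $A$.

\begin{lemma}
\label{lemma:criterion}
A pair $(x,F)$ is proper if and only if $x\notin E+\ZZ F$. A proper pair is
standard if and only if
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $x\in E+\ZZ G$ for every face $G\supsetneq F$, and
\item $x-a\notin Q$ for every $a\in F$ with $-a\notin Q$.
\end{enumerate}
Condition \textup{(a)} holds if and only if for each $a\in A\minus F$ there is
$N\in\NN$ with $x+Na\in E+\ZZ F$.
\end{lemma}

\begin{proof}
The first claim follows from $E+\NN F=E$. If (a) or (b) fails, then $(x,G)$ or
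$(x-a,F)$ is a strictly larger proper pair. Conversely, assume both, and let
$x+\NN F\subseteq y+\NN G$ with $(y,G)$ proper. Then $F\subseteq G$ and
$(x,G)$ is proper, so $G=F$. By (b), $x-y$ is a sum of elements of $F$ whose
negatives lie in $Q\cap\RR F=\NN F$. Hence the two sets are equal.

The last condition implies (a), by choosing $a\in G\minus F$. For the
converse, let $G$ be the smallest face containing $F$ and $a$, and choose
$g\in\NN G$ with $x+g\in E$. Since $a+s_F$ is in the relative interior of
$\RR_{\ge0}G$, some multiple of it is a positive integer combination of all
elements of $G$. So $N(a+s_F)-g\in\NN G$ for some $N$, and
$x+N(a+s_F)\in E$.
\end{proof}

The next two lemmas use classical facts of convex geometry, for which we refer
to~\cite{Gruber,Schneider}.

\begin{lemma}
\label{lemma:count}
Let $X\subset\ZZ^d$ be finite and let $L\ge1$.
\begin{enumerate}[leftmargin=*]
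\item We have $|X|\le\vol(X+dU)$ and $\vol(U)\ll V$. In particular
$|LU\cap\ZZ^d|\ll VL^d$.
\item Let $z_1,\dots,z_k\in\ZZ^d$ be linearly independent, with
$\|z_i\|\le R_i$. If $X\subseteq LU$ and the points of $X$ are pairwise
incongruent modulo $\ZZ z_1+\dots+\ZZ z_k$, then
$|X|\ll VL^{d-k}R_1\cdots R_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parallelepiped spanned by $d$ independent elements of $A$ lies in $dU$ and
contains a measurable fundamental domain for $\ZZ^d$. This gives the first
inequality. The Rogers--Shephard inequality states that
$\vol(P-P)\le\binom{2d}{d}\vol(P)$, and (1) follows. In (2), the points
$x+\sum j_iz_i$, with $x\in X$ and integers $0\le j_i\le L/R_i$, are distinct
and lie in $(k+1)LU$. Hence $|X|\prod_i(L/R_i)\ll VL^d$.
\end{proof}

\begin{lemma}
\label{lemma:widths}
Let $p$ be the centroid of $P$. Then $\varphi_H(p)\ge w_H/(d+1)$ for every
facet $H$. Moreover, if $f_H$ is the number of faces contained in $H$, then
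$\sum_Hf_Hw_H\ll V$.
\end{lemma}

\begin{proof}
The distance from the centroid of a convex body to a supporting hyperplane is
at least $1/(d+1)$ times the width of the body in that direction. This is the
first claim. Let $V_H$ be the volume of the facet $\conv(H\cup\{0\})$ of $P$,
normalized with respect to $\ZZ^d\cap\RR H$. The pyramids over these facets
with apex $p$ have disjoint interiors and normalized volumes
$\varphi_H(p)V_H$. Therefore $\sum_Hw_HV_H\le(d+1)V$.

Triangulate $\RR_{\ge0}H$ by cones spanned by independent subsets
$\sigma\subseteq H$. For the maximal $\sigma$, the lattice simplices
$\conv(\sigma\cup\{0\})$ have disjoint relative interiors, so there are at
most $V_H$ of them. Every face contained in $H$ has the same linear span as
some cone of the triangulation. Hence $f_H\le2^{d-1}V_H$.
\end{proof}

We now turn to holes. The following is the proximity theorem of Eisenbrand and
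Weismantel~\cite{EW}, with their proof carried out in our norm. Variants
adapted to the matrix $A$ are known; see for instance~\cite{GSMP,LPSX}.

\begin{lemma}
\label{lemma:proximity}
Let $K_0=|d^2U\cap\ZZ^d|\ll V$. Suppose that $x=A\lambda\in Q$, where
$\lambda\in\RR_{\ge0}^n$ has at most $d$ nonintegral entries. Then $x=Au$ for
some $u\in\NN^n$ with $\sum_j|u_j-\lfloor\lambda_j\rfloor|<K_0$.
\end{lemma}

\begin{proof}
Choose $u\in\NN^n$ with $Au=x$ so that $\delta=u-\lfloor\lambda\rfloor$
minimizes $\sum|\delta_j|$. Form a list with $|\delta_j|$ copies of
$\operatorname{sign}(\delta_j)a_j$ for each $j$, and one extra term
$A\lfloor\lambda\rfloor-x$. These are lattice vectors of norm at most $d$ with
sum zero. The Steinitz lemma~\cite{GS} says that vectors of norm at most one
with sum zero, in any $d$-dimensional normed space, can be ordered so that all
partial sums have norm at most $d$. So we may order the list so that its
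partial sums lie in $d^2U$.

If the list has more than $K_0$ terms, two of its nonempty partial sums agree,
and it splits into two nonempty sublists with sum zero. One of them omits the
extra term. It gives a nonzero $g\in\ZZ^n$ with $Ag=0$ and each $g_j$ between
$0$ and $\delta_j$. Then $u-g\in\NN^n$ contradicts the choice of $u$.
\end{proof}

\begin{notation}
\label{notation:K}
From now on $K$ is a positive integer such that, for all $a\in A$,
\begin{equation}
\label{eqn:cancel}
  x\in Q \ \text{ and } \ x-Ka\in C \quad\Longrightarrow\quad x-a\in Q.
\end{equation}
We may always take $K=K_0\ll V$. Indeed, by Carath\'eodory's theorem $x-Ka$ is
a nonnegative combination of at most $d$ elements of $A$, and then
Lemma~\ref{lemma:proximity} gives an expression for $x$ that uses $a$. If $Q$
is saturated, we may take $K=1$.
\end{notation}

\begin{lemma}
\label{lemma:witness}
Let $F$ be a face and let $y\in\ZZ^d$.
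\begin{enumerate}[leftmargin=*]
\item If $y\in Q+\ZZ F$ and $y-Ks_F\in C$, then $y\in Q$. In particular, $Q$
contains all lattice points of $Ks_A+C$.
\item Suppose $y\notin Q+\ZZ F$ and $y+Na\in Q+\ZZ F$, where $a\in A$ and
$N\in\NN$. Then there is a facet $H\supseteq F$ with $\varphi_H(y-Ka)<0$, and
no such facet contains $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), choose $f\in\NN F$ with $y+f\in Q$, and remove the summands of $f$ one
at a time using~\eqref{eqn:cancel}. The last claim is the case $F=A$.

In (2), suppose there is no such facet. For large $M$, the point $y'=y+Ms_F$
satisfies $y'-Ka\in C$ and $y'+Na\in Q$. Applying~\eqref{eqn:cancel} $N$ times
gives $y'\in Q$, a contradiction. Finally, if $H$ contains $F$ and $a$, then
$\varphi_H(y-Ka)=\varphi_H(y+Na)\ge0$.
\end{proof}

Two families of rings will account for the two terms in our bound.

\begin{example}
\label{ex:rings}
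Let $v\ge16$ be an integer.
\begin{enumerate}[leftmargin=*]
\item For $d\ge3$, let $A$ consist of the lattice points $(1,\alpha,\beta,y)$
with $\beta\in\{0,1\}$, $0\le\alpha\le1+v\beta$ and $y\in\{0,1\}^{d-3}$. Then
$V=(d-1)!\,(v+2)/2$, and
\[
Q=\{(h,\alpha,\beta,y)\in\ZZ^d\mid
0\le\beta\le h,\ \ 0\le\alpha\le h+v\beta,\ \ 0\le y_i\le h\}
\]
is saturated.
\item For $d\ge2$, let $A=\{1\}\times\{0,1,v-1,v\}\times\{0,1\}^{d-2}$. For
$d=2$ this is a classical monomial space curve. Here $V=(d-1)!\,v$. Since
$\{0,1,v-1,v\}=\{0,1\}+\{0,v-1\}$,
\[
Q=\{(h,\alpha+(v-1)\beta,y)\mid h\in\NN,\ \ \alpha,\beta,y_i\in\{0,\dots,h\}\}.
\]
\end{enumerate}
\end{example}

\section{Counting standard pairs, multiplicities, and components}
\label{sec:counting}

\subsection{Standard pairs}

We begin by stating our main result.

\begin{theorem}
\label{thm:main}
Let $A\subset\ZZ^d$ have normalized volume $V$, and let
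$I\subset\field[\NN A]$ be a monomial ideal generated in degree at most $D$.
\begin{enumerate}[leftmargin=*]
\item We have $|\stdPairs(I)|\ll V^{d-1}D^d+V^dD$.
\item If $d\ge2$ and $\field[\NN A]$ is normal, then
$|\stdPairs(I)|\ll V^{d-1}D^d$.
\item Both bounds are optimal. For all positive integers $d,V_0,D$ there are a
pointed $A\subset\ZZ^d$ with $V\le V_0$ and an ideal generated in degree at
most $D$ with $\gg V_0^{d-1}D^d+V_0^dD$ standard pairs belonging to
$\varnothing$. For $d\ge2$ there is a normal example with
$\gg V_0^{d-1}D^d$ such pairs, and both examples can be taken standard graded.
\end{enumerate}
\end{theorem}

The proof has several steps, the first of which locates the roots. For a face
$F\ne A$, set
\[
  W_F=\max_{H\supseteq F}w_H \qquad\text{and}\qquad L_F=d\,(W_FD+K).
\]
By Lemma~\ref{lemma:widths}, $\sum_FW_F\ll V$. In particular, there are
$\ll V$ faces.

\begin{proposition}
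\label{prop:roots}
Every standard pair belonging to $F$ has a root $x$ with $\|x\|\le L_F$.
\end{proposition}

\begin{proof}
Write a root as $x=\sum_{a\in A}\lambda_aa$, with $\lambda_a\ge0$ and at most
$d$ nonzero coefficients. If $-a\in Q$, then $\pm a\in\NN F$, so we may
subtract $\lfloor\lambda_a\rfloor a$ from $x$ without changing the pair. Thus
we may assume $\lambda_a<1$ for these $a$. For all other $a\in F$,
Lemma~\ref{lemma:criterion}(b) and~\eqref{eqn:cancel} give $\lambda_a<K$.

Let $a\notin F$. By Lemma~\ref{lemma:criterion} there is $b\in B$ such that
Lemma~\ref{lemma:witness}(2) applies to $y=x-b$. We obtain a facet
$H\supseteq F$ with $\varphi_H(a)\ge1$ and
\[
  \lambda_a\varphi_H(a)\le\varphi_H(x)<\varphi_H(b)+K\varphi_H(a).
\]
Hence $\lambda_a<W_FD+K$.
\end{proof}

For a nonempty face, the roots are sparse in two independent directions.

\begin{proposition}
\label{prop:nonempty}
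The number of standard pairs belonging to nonempty faces is $\ll VD$ if $d=2$,
and $\ll V^{d-1}D^{d-1}+V^2K^{d-2}D$ if $d\ge3$.
\end{proposition}

\begin{proof}
Suppose some standard pair belongs to $F\ne\varnothing$. Fix $a\in F$ and
$b\in B$. Properness forces $b\notin\NN F$, so $b\notin\RR F$ and $a,b$ are
independent. Let $x$ and $x'=x+ia+jb$ be roots of standard pairs belonging to
$F$, with $i,j\in\ZZ$. If $j>0$, then $x'\in E+\ZZ F$, which is impossible. By
symmetry $j=0$. Then one pair contains the other, so they are equal.

By Proposition~\ref{prop:roots} and Lemma~\ref{lemma:count}(2), the number of
standard pairs belonging to $F$ is therefore
\begin{equation}
\label{eqn:perFace}
  \ll VL_F^{d-2}D .
\end{equation}
If $d=2$, at most two faces contribute. If $d\ge3$, then
\[
  \sum_FL_F^{d-2}\ll D^{d-2}\Bigl(\sum_FW_F\Bigr)^{d-2}+VK^{d-2}
  \ll (VD)^{d-2}+VK^{d-2}. \qedhere
\]
\end{proof}

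For the empty face we need an auxiliary estimate. Write $\partial H$ for the
relative boundary of the cone $\RR_{\ge0}H$.

\begin{lemma}
\label{lemma:tube}
Let $d\ge2$, let $H$ be a facet, and let $1\le r\le R$. There are
$\ll Vr^2R^{d-2}$ lattice points of norm at most $R$ within distance $r$ of
$\partial H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:count}(1), after increasing $r$ and $R$ by $d$ it suffices
to bound the volume of the region in question. By John's ellipsoid theorem,
$\|\cdot\|$ is within a factor $\sqrt d$ of a Euclidean norm, whose unit ball
then has volume $\ll V$. So it suffices to prove the bound $r^2R^{d-2}$ for
Euclidean distances and the corresponding Euclidean volume.

Let $\Gamma$ be the part of $\RR_{\ge0}H$ in the ball of radius $2R$. A point
of the region is within $r$ of $\RR H$, and its orthogonal projection to
$\RR H$ is within $r$ of the relative boundary of $\Gamma$. In $\RR H$, the
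level sets of the signed distance to this boundary are boundaries of convex
sets. Those at levels in $[-r,r]$ lie in a ball of radius $3R$, so they have
$(d-2)$-dimensional measure $\ll R^{d-2}$. By the coarea formula the
projection has measure $\ll rR^{d-2}$, and the claim follows.
\end{proof}

\begin{proposition}
\label{prop:empty}
If $A$ is pointed and $d\ge2$, the number of standard pairs belonging to
$\varnothing$ is $\ll V^{d-1}D^d+VK^{d-1}D$.
\end{proposition}

\begin{proof}
We project onto the boundary of $C$ along the centroid $p$ of $P$. Define
\[
  \psi_H=\varphi_H/\varphi_H(p),\qquad \mu(z)=\min_H\psi_H(z),\qquad
  \pi(z)=z-\mu(z)p .
\]
Then $z\in C$ if and only if $\mu(z)\ge0$, and $\mu(z+sp)=\mu(z)+s$. The point
$\pi(z)$ lies on the boundary of $C$, and it lies in $\RR_{\ge0}H$ exactly when
$\psi_H(z)=\mu(z)$. By Lemma~\ref{lemma:widths}, each $\psi_H$, and hence
$\mu$, is $(d+1)$-Lipschitz. So $\pi$ is $(d+2)$-Lipschitz.

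Let $x$ be the root of a standard pair belonging to $\varnothing$. By
Lemmas~\ref{lemma:criterion} and~\ref{lemma:witness}(2), for every $a\in A$
there is $b\in B$ such that
\begin{equation}
\label{eqn:outside}
  \mu(x-Ka-b)<0, \qquad\text{and}\qquad
  a\notin H \ \text{ whenever } \ \psi_H(x-Ka-b)<0 .
\end{equation}
Fix a triangulation of $C$ by cones spanned by independent subsets of $A$.
There is a unique such subset $\sigma$ in the triangulation with
$\pi(x)=\sum_{a\in\sigma}\lambda_aa$ and all $\lambda_a>0$, and $\sigma$ is
contained in a facet. Call $x$ \emph{low} if all $\lambda_a\le2K$, and
\emph{high} otherwise.

By~\eqref{eqn:outside}, $0\le\mu(x)<(d+1)(K+D)$. Hence low roots have norm
$\ll K+D$. For any fixed $b\in B$, distinct points of $Q\minus E$ are
incongruent modulo $\ZZ b$. By Lemma~\ref{lemma:count}(2), the number of low
roots is
\[
  \ll V(K+D)^{d-1}D\ll VK^{d-1}D+VD^d .
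\]

Now let $x$ be high. Choose $a\in\sigma$ with $\lambda_a$ largest, and put
$z=x-Ka$. The point $\pi(x)-Ka$ is still a positive combination of all of
$\sigma$, so it lies on the boundary of $C$. Thus
\[
  \mu(z)=\mu(x)\ge0 \qquad\text{and}\qquad \pi(z)=\pi(x)-Ka .
\]
In particular $z$ determines $\sigma$, so each $z$ comes from at most $d$ high
roots. It remains to count the points $z$.

Take $b$ as in~\eqref{eqn:outside} for this $a$, and choose a facet $H$ with
$\psi_H(z-b)=\mu(z-b)<0$. Then $a\notin H$, so
\begin{equation}
\label{eqn:height}
  \lambda_a/2\le\lambda_a-K\le\varphi_H(\pi(z))\le\varphi_H(z)
  <\varphi_H(b)\le w_HD .
\end{equation}
Also $0\le\mu(z)\le\psi_H(z)<\psi_H(b)\le(d+1)D$. Since $\lambda_a$ is the
largest coefficient, we conclude that
\[
  \|z-\pi(z)\|\le(d+1)D \qquad\text{and}\qquad \|z\|\ll w_HD .
\]

Consider the path $s\mapsto\pi(z-sb)$, $0\le s\le1$, in the boundary of $C$.
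It starts outside $\RR_{\ge0}H$ by~\eqref{eqn:height}, and ends in
$\RR_{\ge0}H$ by the choice of $H$. Its first point in $\RR_{\ge0}H$ is a
limit of points of the other facets, and therefore lies in $\partial H$. That
point is within $(d+2)D$ of $\pi(z)$. Hence $z$ is within $(2d+3)D$ of
$\partial H$.

By Lemma~\ref{lemma:tube}, the number of high roots is
\[
  \ll\sum_HVD^2(w_HD)^{d-2}=VD^d\sum_Hw_H^{d-2}\ll V^{d-1}D^d .
\]
The last step uses $\sum_Hw_H\ll V$ if $d\ge3$, and the fact that there are
two facets if $d=2$.
\end{proof}

The lower bounds come from our running examples. By
Lemma~\ref{lemma:criterion}, a point $x\in Q\minus E$ gives a standard pair
$(x,\varnothing)$ precisely when $x+\NN a$ meets $E$ for every $a\in A$.

\begin{example}[Continuation of Example~\ref{ex:rings}]
\label{ex:lower}
\
\begin{enumerate}[leftmargin=*]
\item Put $M=(v+1)D$. Let $I=\langle t^b,t^{b'}\rangle$, where $b=(D,M,D,0)$
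and $b'=(D,0,D,0)$. Both exponents are $D$ times an element of $A$. Consider
the lattice points $x=(D+h,\alpha,D+\beta,y)$ with
\[
  M/8\le h\le M/4,\qquad M/2<\alpha<M,\qquad 0\le\beta\le D/4,\qquad
  0\le y_i\le h .
\]
They lie in $Q$, and they satisfy $\beta\le h$ and $h+v\beta\le M/2$. Among
the inequalities defining $Q$, the point $x-b=(h,\alpha-M,\beta,y)$ violates
exactly one, the lower bound on the second coordinate. The point
$x-b'=(h,\alpha,\beta,y)$ violates exactly the upper bound on that coordinate.
So $x\notin E$. Each $a\in A$ satisfies at least one of these two inequalities
strictly, so $x+Na\in E$ for large $N$. We obtain
$\gg DM^{d-1}\ge v^{d-1}D^d$ standard pairs.

\item Suppose $D\le v/4$, and let $I=\langle t^b\rangle$ with $b=(D,0,0)$.
Consider $x=(D+h,\alpha+(v-1)\beta,y)\in Q$ for integers
\[
  1\le h\le v/2,\qquad h<\alpha\le h+D,\qquad 0\le\beta<h,\qquad
  0\le y_i\le h .
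\]
Since $\alpha<v-1$, these points are distinct. The second coordinate of $x-b$
has remainder $\alpha>h$ modulo $v-1$, so $x-b\notin Q$. On the other hand,
let $a=(1,\epsilon+(v-1)\eta,y')\in A$ with $\epsilon,\eta\in\{0,1\}$, and
put $N=v-1$. Then
\[
  x-b+Na=\bigl(h+N,\ \alpha+(v-1)(\beta+\epsilon+\eta N),\ y+Ny'\bigr)\in Q .
\]
This principal ideal therefore has at least
$D\sum_{h\le v/2}h^{d-1}\gg v^dD$ standard pairs.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=1$. Since $I$ is nonzero and proper, $Q\ne\ZZ$, so we may assume
$A\subset\NN$. The standard pairs are the points of $Q\minus E$. These are
incongruent modulo any $b\in B$, so there are at most $b\le VD$ of them.
Equality holds for $A=\{V-1,V\}\minus\{0\}$ and $I=\langle t^{VD}\rangle$.

Let $d\ge2$. Add the bounds of Propositions~\ref{prop:nonempty}
and~\ref{prop:empty}; the latter is needed only when $A$ is pointed. Taking
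$K=K_0\ll V$ gives (1), and taking $K=1$ gives (2).

For (3), if $V_0$ is bounded in terms of $d$, use
$\langle t_1^D,\dots,t_d^D\rangle$ in the polynomial ring. So assume that
$V_0$ is large. For $d=2$, take $A=\{1\}\times\{0,\dots,V_0\}$ and
$B=\{(D,0),(D,DV_0)\}$. Then $Q$ is saturated, and $Q\minus E$ consists of the
$V_0D^2$ lattice points of a half-open parallelogram. For $d\ge3$, use
Example~\ref{ex:lower}(1) with the largest $v$ for which $V\le V_0$. This
settles the normal case. It also settles the general case when $D\gg V_0$,
because then $V_0^dD\ll V_0^{d-1}D^d$. In the remaining case
Example~\ref{ex:lower}(2) applies, again with $v$ as large as possible, and we
take the better of the two examples.
\end{proof}

\subsection{Multiplicities}

Let $\pf=\langle t^x\mid x\in Q\minus\NN F\rangle$. For pointed $A$, the
multiplicity $\mult_I(\pf)$ is the number of overlap classes of standard pairs
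belonging to $F$~\cite[Proposition~3.14]{MY}. Theorem~\ref{thm:main} thus gives
the maximal order of the sum of all multiplicities. We can also weight them by
degrees, as in~\cite{STV}.

\begin{corollary}
\label{coro:adeg}
Let $d\ge2$, and suppose $A$ lies in an affine hyperplane missing the origin.
Then Theorem~\ref{thm:main} remains true with the number of standard pairs
replaced by the arithmetic degree $\sum_F\mult_I(\pf)\deg\field[\NN F]$.
\end{corollary}

\begin{proof}
The term $F=\varnothing$ counts the standard pairs belonging to $\varnothing$.
So it suffices to prove the bound~\eqref{eqn:perFace} for each other nonzero
term. The degree of $\field[\NN F]$ is the volume of $\conv(F\cup\{0\})$
normalized with respect to $\ZZ F$. By van der Corput's theorem, an
origin-symmetric convex body in $\RR^e$ contains at least $2^{-e}$ times its
volume many points of $\ZZ^e$. Hence
$|L_FU\cap\ZZ F|\gg L_F\deg\field[\NN F]$.

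Choose one root from each overlap class, and fix $b\in B$. As in
Proposition~\ref{prop:nonempty}, these roots are incongruent modulo
$\ZZ F\oplus\ZZ b$. Their translates by $f+jb$, with $f\in L_FU\cap\ZZ F$ and
$0\le j\le L_F/D$, are distinct points of $3L_FU$. Now apply
Lemma~\ref{lemma:count}(1).
\end{proof}

\subsection{Irreducible Decomposition}

For the rest of the article $A$ is pointed. A \emph{corner} of $I$ belonging
to $F$ is a class $x+\ZZ F$ such that
\begin{equation}
\label{eqn:corner}
  x\in Q+\ZZ F,\qquad x\notin E+\ZZ F,\qquad
  x+a\in E+\ZZ F\ \text{ for all } a\in A\minus F .
\end{equation}
Starting from a representative in $Q$ and subtracting elements of $F$ as long
as we stay in $Q$, we reach the root of a standard pair. In this way the
corners are the overlap classes that are maximal under divisibility among
those belonging to $F$. The ideals
\[
  J(x,F)=\langle t^y\mid y\in Q,\ x-y\notin Q+\ZZ F\rangle,
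\]
one for each corner, form an irredundant irreducible decomposition of $I$;
see~\cite[Theorem~3.8 and Proposition~3.12]{MY} and~\cite[Chapter~11]{MS}.

\begin{definition}
Let $\irr_A(m,D)$ be the largest number of irreducible components of an ideal
generated by at most $m$ monomials of degree at most $D$. Let $\kappa$ be the
least number of facets of $A$ with empty intersection.
\end{definition}

Any face of dimension $e$ can be cut down to $\varnothing$ by at most $e$
facets, so $\kappa\le d$. Example~\ref{ex:rings}(1) has $\kappa=2$ in every
dimension.

\begin{theorem}
\label{thm:components}
Let $d\ge3$ and $\kappa\le m\le D^{d-1}$. Then
\[
  m^{\frac{\kappa-1}{d-1}}D^{d-\kappa}\;\ll_A\;\irr_A(m,D)\;\ll_A\;
  \min\bigl\{m^{\kappa}D^{d-\kappa},\ m^{\frac1{d-1}}D^{d-2}\bigr\}.
\]
In particular, $\irr_A(m,D)$ has order $D^{d-\kappa}$ for each fixed
$m\ge\kappa$. If $\kappa=2$, it has order $m^{1/(d-1)}D^{d-2}$ throughout the
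range.
\end{theorem}

\begin{proof}
All constants in this proof may depend on $A$. We represent corners by roots
$x$, so that $\|x\|\ll_AD$ by Proposition~\ref{prop:roots}.

\emph{The first upper bound.} Let $x+\ZZ F$ be a corner, and let
$e=\dim\RR F$. For each $a\notin F$, Lemma~\ref{lemma:witness}(2) gives
$b\in B$ and a facet $H\supseteq F$ with $a\notin H$ and
\[
  -\varphi_H(a)\le\varphi_H(x-b)<K\varphi_H(a).
\]
This leaves $\ll_Am$ possible values for $\varphi_H(x)$. The facets obtained
intersect in $F$, and so does any subfamily whose forms $\varphi_H$ have the
same span. That span therefore has dimension at least
$k=\max(\kappa-e,0)$. Choose $k$ independent forms among these, and extend
them to $d-e$ independent forms of facets containing $F$. There are
$\ll_A1$ choices of forms, and their values determine $x+\ZZ F$ up to $\ll_A1$
possibilities. So there are $\ll_Am^kD^{d-e-k}\le m^\kappa D^{d-\kappa}$
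corners belonging to $F$.

\emph{The second upper bound.} If $a'\in F$ and $a\notin F$, the roots of
distinct corners belonging to $F$ are incongruent modulo $\ZZ a+\ZZ a'$. By
Lemma~\ref{lemma:count}(2), nonempty faces contribute $\ll_AD^{d-2}$. From now
on consider corners belonging to $\varnothing$. No two of them differ by a
nonzero element of $Q$.

Fix $a\in A$. For each corner $x$, write $x+a=b+Au$ with $b\in B$ and
$u\in\NN^n$. Let $u_j$ be a largest entry, and let $r$ be the power of two
with $r\le u_j+1<2r$. Call $(r,j)$ the \emph{type} of $x$. Then
$\|x-b\|\ll_Ar$, and $r\ll_AD$ because $A$ is pointed. If $a_j$ is parallel to
$a$, then $u_j\ll_A1$, since otherwise $Au-a\in Q$ and $x\in E$.

Fix a type, and tile $\RR^d$ by a grid of cubes of side $\varepsilon r$, where
$\varepsilon>0$ is a small constant. We claim that each cube contains
$\ll_Ar^{d-2}$ corners of this type. We may assume that $r$ is large, so that
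$a$ and $a_j$ are independent. Suppose two such corners $x$ and
$x'=x+ia+ka_j$ lie in one cube, with $i,k\in\ZZ$ and $i\ge0$. For small
$\varepsilon$ we have $|k|\le r/2\le u_j$. If $i>0$, then
\[
  x'=b+(Au+ka_j)+(i-1)a\in E,
\]
which is false. So $i=0$, and then $k=0$. The claim follows from
Lemma~\ref{lemma:count}(2), after a translation.

The number of cubes containing a corner of this type is $\ll_Am$, because each
is at distance $\ll_Ar$ from $B$. It is also $\ll_A(D/r)^{d-1}$. To see this,
index the cubes by $\ZZ^d$; the occupied ones have indices of norm
$\ll_AD/r$. If two indices differ by $Ns_A$ with $N$ larger than a suitable
constant, then lattice points in the two cubes differ by a nonzero element of
$Ks_A+C$, which lies in $Q$. So each line in direction $s_A$ carries $\ll_A1$
occupied indices. Altogether, the number of corners is
\[
  \ll_A\sum_{r=1,2,4,\dots}r^{d-2}\min\{m,(D/r)^{d-1}\}
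  \ll m^{\frac1{d-1}}D^{d-2},
\]
as one sees by splitting the sum at $r=Dm^{-1/(d-1)}$.

\emph{The lower bound.} Let $H_1,\dots,H_\kappa$ be facets with empty
intersection. Write $s_i=s_{H_i}$ and $\omega=\sum_i\varphi_{H_i}$. Then
$\omega\ge1$ on $A$. Hence $\|z\|\le\omega(z)$ on $C$, and each $z\in Q$ is a
sum of at most $\omega(z)$ elements of $A$. The lattice
$\Lambda=\bigcap_i\ZZ H_i$ has rank at least $d-\kappa$, and $\omega$ vanishes
on it.

Let $Y=\ZZ^d\minus\bigcup_i(Q+\ZZ H_i)$, which contains $-s_A$. If
$y\in\ZZ^d$ and $\varphi_{H_i}(y)\ge K\varphi_{H_i}(s_A)$, then
$y+Ns_i\in Ks_A+C$ for large $N$, so $y\notin Y$. Thus $\omega$ attains a
maximum on $Y$, say at $y$. Then $y+a\notin Y$ for all $a\in A$.

Let $r$ be a large integer and $R$ a large constant. Choose a set $Z$ of
$\lfloor m/\kappa\rfloor$ lattice points in $\ker\omega$, with mutual
distances at least $Rr$ and norms $\ll_Arm^{1/(d-1)}$. For a small constant
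$\varepsilon>0$, put
\[
  B=\{z-rs_i\mid z\in Z,\ 1\le i\le\kappa\},\qquad
  X=\{z+y+\ell\mid z\in Z,\ \ell\in\Lambda,\ \|\ell\|\le\varepsilon r\}.
\]
After translating $Z$ by $Ns_A$ for a suitable $N\ll_Arm^{1/(d-1)}$, both sets
lie in $Ks_A+C$, hence in $Q$. Then $B$ generates an ideal in degree
$\ll_Arm^{1/(d-1)}$, and $|X|\gg_Amr^{d-\kappa}$. We check that each
$x=z+y+\ell\in X$ is a corner.

First, $x-(z-rs_i)=y+\ell+rs_i\notin Q$, since $y\notin Q+\ZZ H_i$. For
$z'\in Z\minus\{z\}$, the vector $x-(z'-rs_i)$ has $\omega$-value
$\omega(y)+r\omega(s_i)$, which is less than its norm if $R$ is large. So it
is not in $C$. Thus $x\notin E$. Next, given $a\in A$, choose $i$ with
$y+a\in Q+\ZZ H_i$. The vector $y+a+\ell+(r-K)s_i$ is nonnegative on
$\varphi_{H_i}$. It is nonnegative on every other $\varphi_H$ because
$\varphi_H(s_i)\ge1$, $r$ is large and $\varepsilon$ is small. By
Lemma~\ref{lemma:witness}(1), $x+a-(z-rs_i)\in Q$, so $x+a\in E$.

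We have found constants $c,r_0$ such that $\irr_A(m,D)\gg_Amr^{d-\kappa}$
whenever $r\ge r_0$ and $crm^{1/(d-1)}\le D$. If $D$ is bounded, the asserted
lower bound is trivial. Otherwise, decreasing $m$ by at most a constant
factor, we may assume $\kappa\le m\le(D/(cr_0))^{d-1}$. Now take
$r=\lfloor D/(cm^{1/(d-1)})\rfloor$.
\end{proof}

\begin{remark}
If $C$ is not simplicial, then $\kappa<d$, so ideals with at most $d-1$
generators have arbitrarily many components. Indeed, take a minimal linear
dependence $\sum_{H\in S}c_H\varphi_H=\sum_{H\in T}c_H\varphi_H$, with $S,T$
disjoint and all $c_H>0$. The $\varphi_H$ span the extreme rays of a pointed
cone, so $|T|\ge2$. The face cut out by $S$ lies in every facet of $T$, and so
has dimension at most $d-(|S|+|T|-1)\le d-|S|-1$. Hence $\kappa\le d-1$.
\end{remark}

\begin{remark}
We have not determined the best dependence on $d$ in Theorem~\ref{thm:main},
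nor the exact order in Theorem~\ref{thm:components} when $\kappa\ge3$ and $m$
grows with $D$.
\end{remark}

\section{Algorithms for listing and counting standard pairs}
\label{sec:algorithms}

Our algorithms use the following facts about a fixed dimension $d$.
\begin{enumerate}[leftmargin=*]
\item Convex hulls, face lattices, triangulations and the cells of a rational
hyperplane arrangement can be computed in polynomial time.
\item The lattice points of a rational polytope can be counted in polynomial
time~\cite{Barvinok}. By bisection, they can then be listed with polynomial
delay, that is, with polynomial time before each output.
\end{enumerate}
We take $K=K_0$. The basic subroutine is a membership test.

\begin{lemma}
\label{lemma:membership}
Fix $d$. Given $A$, a face $F$ and $y\in\ZZ^d$, one can decide whether
$y\in Q+\ZZ F$ in time polynomial in $V$ and the input size.
\end{lemma}

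\begin{proof}
Put $N=K+\max_H|\varphi_H(y)|$. By Lemma~\ref{lemma:witness}(1),
$y\in Q+\ZZ F$ if and only if $y+Ns_F\in Q$. So we may assume
$F=\varnothing$, and also $y\in C$. Use a triangulation to write
$y=\sum\lambda_aa$ with at most $d$ nonzero coefficients, all positive.
By~\eqref{eqn:cancel}, subtracting $a$ when $\lambda_a\ge K$ does not affect
membership in $Q$. With one subtraction of a multiple of each $a$, we may thus
assume that all $\lambda_a<K$. By Lemma~\ref{lemma:proximity}, $y\in Q$ now
holds if and only if $y$ is a sum of at most $(d+1)K$ elements of $A$. There
are $\ll VK^d$ such points, and breadth-first search finds them all.
\end{proof}

\begin{theorem}
\label{thm:fixedDimension}
Fix $d$. Given a pointed $A$, the set $B$ and the bound $D$, the following
procedure returns the standard pairs of $I$, the multiplicities of its
associated primes, and generators for the components of an irredundant
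irreducible decomposition. Its running time is polynomial in $V$, $D$ and the
input size.
\begin{enumerate}[leftmargin=*]
\item For each face $F\ne A$, list the $x\in Q$ with $\|x\|\le L_F$. Return
$(x,F)$ if it is proper and satisfies conditions \textup{(a)} and \textup{(b)}
of Lemma~\ref{lemma:criterion}.
\item Group these roots modulo $\ZZ F$ and return the number of classes.
Select one root from each class satisfying~\eqref{eqn:corner}.
\item For each selected $(x,F)$, return the $y\in Q$ with
$\|y\|\le d(K+1+W_FL_F)$ such that $x-y\notin Q+\ZZ F$ and, for every
$a\in A$, either $y-a\notin Q$ or $x-y+a\in Q+\ZZ F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Steps (1) and (2) are correct by Proposition~\ref{prop:roots}. Apart from the
norm bound, the conditions in (3) say that $t^y$ is a minimal generator of
$J(x,F)$. Write such a $y$ as $\sum\lambda_aa$, with $\lambda_a\ge0$ and at
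most $d$ nonzero terms. If $\lambda_a\ge K$, then $y-a\in Q$, so
$x-y+a\in Q+\ZZ F$. This forces $a\notin F$. For a facet $H\supseteq F$ with
$a\notin H$ we get
\[
  \lambda_a-1\le\varphi_H(y-a)\le\varphi_H(x)\le W_FL_F .
\]
So no minimal generator is missed. By Lemma~\ref{lemma:count}, polynomially
many points are examined, and each test takes polynomial time by
Lemma~\ref{lemma:membership}.
\end{proof}

By Theorem~\ref{thm:main}(3), no algorithm can list the standard pairs in
total time polynomial in $\log V$ or in $\log D$. In a fixed ring, the size of
the output is the only obstacle. The argument is in the spirit of Barvinok and
Woods~\cite{BW}; a hyperplane arrangement lets the number of generators grow.

\begin{theorem}
\label{thm:fixedRing}
Fix a pointed $A$, and let $m=|B|$. The number of standard pairs of $I$, its
multiplicities, and its number of irreducible components can be computed in
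time polynomial in $m$ and $\log D$. The standard pairs, the corners, and the
minimal generators of each component can be listed with delay polynomial in
$m$ and $\log D$.
\end{theorem}

\begin{proof}
Each set $Q+\ZZ F$ is definable in Presburger arithmetic. By quantifier
elimination, it is a Boolean combination of linear inequalities and
congruences. Let $k$ be a common modulus for all these congruences. These data
depend only on $A$.

The tests in step (1) of Theorem~\ref{thm:fixedDimension} involve $\ll_Am$
translates of the sets $Q+\ZZ F$. Their outcome depends only on $x$ modulo $k$
and on the relatively open cell containing $x$ in an arrangement of $\ll_Am$
hyperplanes. So the roots belonging to $F$ form a disjoint union of
$\ll_Am^d$ sets, each the intersection of a coset of $k\ZZ^d$ with a rational
polytope. These sets can be computed in polynomial time, and their points can
be counted and listed by fact (2). The same argument applies to step (3) once
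a corner is given.

For classes modulo $\ZZ F$, fix a lattice complement $\Lambda_F$ of
$\ZZ^d\cap\RR F$ in $\ZZ^d$, and a finite set $T_F$ of representatives for
$(\ZZ^d\cap\RR F)/\ZZ F$. Each class has a unique representative in
$T_F+\Lambda_F$, and for the class of a root this representative has norm
$\ll_AD$. The classes of roots are exactly those in
$(Q+\ZZ F)\minus(E+\ZZ F)$ that satisfy Lemma~\ref{lemma:criterion}(a). These
conditions and~\eqref{eqn:corner} are invariant under $\ZZ F$. Applying the
argument above inside $T_F+\Lambda_F$ counts and lists the overlap classes and
the corners.
\end{proof}

\end{document}
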